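\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that the ball is a saddle shape\\ for the $k$-Torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masiello, Paoli and Salerno proved that the ball is a saddle shape for the $k$-Torsional rigidity among convex sets of $\R^n$ with given $j$-th quermassintegral, whenever $0\le j<k-1$ and $(k,j)\ne(n,0)$. We give a short proof of this theorem in which nothing is expanded beyond first order. Subtracting the first variation of the constraint from that of the torsion leaves a boundary density that vanishes on the ball, and its linearization is the constrained second variation. The threshold $j=k-1$ is read off the leading coefficient. The same argument yields their companion theorem on a curvature functional.

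\medskip
\noindent\textsc{Keywords:} $k$-Hessian equation, quermassintegrals, shape derivative.\\
\textsc{MSC 2020:} 49Q10, 35J60, 35J96, 52A39.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and $1\le k\le n$, and write $S_k(M)$ for the sum of the $k\times k$ principal minors of a matrix $M$. On a smooth, bounded, uniformly convex open set $\Om\subset\R^n$, the problem
\begin{equation}\label{eq:P}
\begin{cases}
S_k(D^2u)=\binom nk&\text{in }\Om,\\
u=0&\text{on }\p\Om
\end{cases}
\end{equation}
has exactly one solution $u\in C^2(\overline\Om)$ that is $k$-convex, meaning that $S_i(D^2u)\ge0$ for $i\le k$ (see \cite{CNS}). The $k$-Torsional rigidity of $\Om$ is
\begin{equation}\label{eq:Tk}
T_k(\Om)=\binom nk^{-1}\left(\int_\Om-u\,dx\right)^k.
\end{equation}
It is also the maximum of $\left(\int_\Om-w\right)^{k+1}/\int_\Om-wS_k(D^2w)$ over the $k$-convex functions $w\not\equiv0$ that vanish on $\p\Om$ (see \cite{Wang}).

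We are interested in the behavior of $T_k$ when one of the quermassintegrals $W_0,\dots,W_{n-1}$ is fixed; here $W_0$ is the volume and $nW_1$ is the perimeter. In the classical cases the ball is extremal. P\'olya \cite{Polya} showed that it maximizes $T_1$ for given volume. By the work of Talenti \cite{Talenti} and Tso \cite{Tso}, it maximizes $T_n$ for given $W_{n-1}$. For given volume, instead, $T_n$ is smallest on ellipsoids, as shown by Brandolini, Nitsch and Trombetti \cite{BNT1}. Recently, Masiello, Paoli and Salerno \cite{MPS} found a whole range of parameters in which the ball is neither a local maximizer nor a local minimizer. Our aim is to give a simpler proof of their result.

Let $B$ be the unit ball and $\omega_n=|B|$. A \emph{deformation} of $B$ is a family $\Om(t)=\Phi(t,B)$, where $\Phi:[0,\delta)\times\R^n\to\R^n$ is smooth, each $\Phi(t,\cdot)$ is a diffeomorphism, and $\Phi(0,\cdot)$ is the identity. We always take $\delta$ small, so that the sets $\Om(t)$ are uniformly convex. We denote by $\nu$ the outer unit normal of $\p\Om(t)$, by $v=\p_t\Phi\cdot\nu$ its normal velocity, and by
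\[
V=v\big|_{t=0}=\sum_{\ell\ge0}a_\ell Y_\ell
\]
the initial normal velocity, where $Y_\ell$ is a spherical harmonic of degree $\ell$ with $\|Y_\ell\|_{L^2(\p B)}=1$. The deformation \emph{preserves} $W_j$ if $W_j(\Om(t))$ is constant.

Following \cite{MPS}, the ball is a \emph{saddle shape} for a functional $F$ with $W_j$ prescribed if $\frac d{dt}F(\Om(t))$ vanishes at $t=0$ for every deformation preserving $W_j$, while $\frac{d^2}{dt^2}F(\Om(t))$ at $t=0$ is positive for one such deformation and negative for another. The following statement contains Theorem 1.1 of \cite{MPS} and the second variation formula of that paper.

\begin{theorem}\label{thm:variation}
Let $1\le k\le n$ and $0\le j\le n-1$. For every deformation preserving $W_j$ we have $\frac d{dt}T_k(\Om(t))\big|_{t=0}=0$ and
\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}T_k(\Om(t))\Big|_{t=0}
=C_{n,k}\sum_{\ell\ge2}a_\ell^2\,(\ell-1)\Big[(k-1-j)\,\ell-(n-1)(j+2)\Big],
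\end{equation}
where $C_{n,k}>0$ depends only on $n$ and $k$.
\end{theorem}

Choosing first $\ell=2$ and then $\ell$ large, we obtain the main theorem of \cite{MPS} (Theorem 1.4 there) in its full range.

\begin{theorem}\label{thm:main}
Let $2\le k\le n$ and $0\le j<k-1$, with $(k,j)\ne(n,0)$. Then the ball is a saddle shape for $T_k$ among convex sets with $W_j$ prescribed.
\end{theorem}

The proof in \cite{MPS} differentiates \eqref{eq:P} twice in $t$. This produces an interior integral involving the derivative of the Newton tensor, as well as a term containing the acceleration $\p_t^2\Phi$. The latter is eliminated by expanding $W_j$ to second order, starting from a formula of VanBlargan and Wang \cite{VW} for the curvatures of a radial graph.

We avoid all of these steps. If $H_i$ is the normalized $i$-th mean curvature, then along a deformation preserving $W_j$ one has, \emph{for every $t$},
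\begin{equation}\label{eq:key}
\frac d{dt}\int_{\Om(t)}-u\,dx=\frac1n\int_{\p\Om(t)}\Big(H_{k-1}|\nabla u|^{k+1}-H_j\Big)\,v\dH .
\end{equation}
The bracket is identically zero on the ball. Hence the second derivative at $t=0$ depends only on the first-order changes of $H_i$ and of $|\nabla u|$. The curvatures contribute $k-1-j$ times an operator of order two, and the gradient contributes an operator of order one. This is why rapid oscillations increase $T_k$ exactly when $j<k-1$.

As a by-product, we recover Theorem 1.3 of \cite{MPS}. It plays no role in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:curv}
For $2\le k<n$, the ball is a saddle shape for $\int_{\p\Om}H_{k-1}^{1/(k+1)}\dH$ with the volume prescribed.
\end{theorem}

The ingredients of \eqref{eq:key} are known. Subtracting a multiple of the constraint before differentiating a second time is the classical use of a Lagrange multiplier; see \cite{BdC,BC} for hypersurfaces of constant curvature and \cite{DL} for shape functionals. For the first variation of the quermassintegrals we refer to Reilly \cite{Reilly1}. The first variation of $T_k$ appears in \cite{BNT2,BGNT} for $k=n$, in \cite{ZZ} for $k<n$, and in \cite{MPS}, whose integration by parts we follow. The use of spherical harmonics is also shared with \cite{MPS}. Our contribution is to observe that these first-order formulas already suffice. We prove both of them below, and we assume no result of \cite{MPS}.

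Section~\ref{sec:prel} fixes the notation and collects standard facts. Section~\ref{sec:curv} treats the geometric quantities and contains the proof of Theorem~\ref{thm:curv}. Theorems~\ref{thm:variation} and~\ref{thm:main} are proved in Section~\ref{sec:torsion}.

\section{Preliminaries}\label{sec:prel}

\subsection{Mean curvatures and quermassintegrals}

If $\kappa_1,\dots,\kappa_{n-1}$ are the principal curvatures of $\p\Om$, the functions $H_0=1,H_1,\dots,H_{n-1}$ are defined by
\begin{equation}\label{eq:H}
\prod_{a=1}^{n-1}(1+s\kappa_a)=\sum_{i=0}^{n-1}\binom{n-1}{i}H_i\,s^i .
\end{equation}
The quermassintegrals are $W_0(\Om)=|\Om|$ and $W_i(\Om)=\frac1n\int_{\p\Om}H_{i-1}\dH$ for $1\le i\le n$. Thus $W_i$ is homogeneous of degree $n-i$ and $W_i(B)=\omega_n$. For $s\ge0$, the product \eqref{eq:H} is the Jacobian of the map $x\mapsto x+s\nu$ from $\p\Om$ onto $\p(\Om+sB)$. Integrating it gives Steiner's formula
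\begin{equation}\label{eq:steiner}
|\Om+sB|=\sum_{i=0}^n\binom niW_i(\Om)\,s^i .
\end{equation}

\subsection{The linearized \texorpdfstring{$k$}{k}-Hessian operator}

For $u\in C^3(\overline\Om)$, let $N$ be the symmetric matrix with entries $N_{ab}=\frac{\p S_k}{\p M_{ab}}(D^2u)$. We use two well-known properties of $N$ (see \cite{Reilly2}). First, its rows are divergence free, because $N$ is the coefficient of $s^{n-k}$ in the cofactor matrix of $D(\nabla u+sx)$. Therefore
\begin{equation}\label{eq:div}
\Div(N\nabla w)=\tr(ND^2w)\qquad\text{for all }w\in C^2(\Om).
\end{equation}
Second, if $u$ is convex and vanishes on $\p\Om$, then $\nabla u=|\nabla u|\nu$ on $\p\Om$ and
\begin{equation}\label{eq:flux}
N\nabla u\cdot\nu=\binom{n-1}{k-1}H_{k-1}|\nabla u|^k\qquad\text{on }\p\Om .
\end{equation}
Indeed, expanding the principal minors in an orthonormal frame containing $\nu$ shows that $N\nu\cdot\nu$ is $S_{k-1}$ of the tangential block of $D^2u$, and this block has eigenvalues $|\nabla u|\kappa_a$.

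On $B$ the solution of \eqref{eq:P} is $u_0=(|x|^2-1)/2$, for which $N=\binom{n-1}{k-1}I$. Along a deformation, the solution $u$ on $\Om(t)$ depends smoothly on $t$. To see this, pull \eqref{eq:P} back to $B$ by $\Phi(t,\cdot)$. The resulting operator is a polynomial in the first and second derivatives of the unknown, with coefficients smooth in $(t,x)$. Its linearization at $t=0$ and $u_0$ is $\binom{n-1}{k-1}\Delta$. For $0<\alpha<1$, this is an isomorphism from $\{w\in C^{3,\alpha}(\overline B):w|_{\p B}=0\}$ onto $C^{1,\alpha}(\overline B)$, by Schauder theory \cite[Chapter 6]{GT}. The implicit function theorem then provides a smooth curve of pulled-back solutions in $C^{3,\alpha}(\overline B)$. For small $t$ the corresponding solutions on $\Om(t)$ have Hessian close to $I$. They are therefore convex, and by uniqueness they are the ones appearing in \eqref{eq:Tk}.

In particular, $T_k(\Om(t))$ is smooth in $t$, and the remainders below are uniform on $\p B$.

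\subsection{Two operators on the sphere}

For $V\in C^\infty(\p B)$, let $\Lambda V$ be the outer normal derivative of the harmonic extension of $V$ to $B$. Let
\[
LV=-\frac{\Delta_\xi V}{n-1}-V,
\]
where $\Delta_\xi$ is the Laplace--Beltrami operator. The harmonic extension of $Y_\ell$ is homogeneous of degree $\ell$, and $-\Delta_\xi Y_\ell=\ell(\ell+n-2)Y_\ell$. Hence
\begin{equation}\label{eq:eigen}
\Lambda Y_\ell=\ell\,Y_\ell,\qquad LY_\ell=\mu_\ell Y_\ell,\qquad \mu_\ell=\frac{(\ell-1)(\ell+n-1)}{n-1}.
\end{equation}

\section{The curvature functionals}\label{sec:curv}

\begin{lemma}\label{lem:geom}
Let $0\le i\le n-1$. Along any deformation we have, for every $t$,
\begin{equation}\label{eq:dW}
\frac d{dt}W_i(\Om(t))=\frac{n-i}{n}\int_{\p\Om(t)}H_i\,v\dH .
\end{equation}
Moreover, at the point $\Phi(t,\xi)$, with $\xi\in\p B$,
\begin{equation}\label{eq:dH}
H_i=1+t\,i\,LV(\xi)+O(t^2).
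\end{equation}
\end{lemma}

\begin{proof}
At the point $x+s\nu$, the boundary of $\Om(t)+sB$ has normal $\nu$. Its normal velocity there is again $v$, since the time derivative of $\nu$ is orthogonal to $\nu$. Hence
\[
\frac d{dt}|\Om(t)+sB|=\int_{\p\Om(t)}v\prod_{a=1}^{n-1}(1+s\kappa_a)\dH .
\]
By \eqref{eq:H} and \eqref{eq:steiner}, comparing the coefficients of $s^i$ gives \eqref{eq:dW}.

Next, $\p\Om(t)$ is the radial graph of a smooth function $1+tV+O(t^2)$, and its normal is $\xi-t\nabla_\xi V+O(t^2)$. In this parametrization the Weingarten map has matrix $I-tM+O(t^2)$, where $M=\nabla^2_\xi V+VI$. Since $H_i$ is the average of the $i\times i$ principal minors of this matrix,
\[
H_i=1-t\,\frac{i}{n-1}\tr M+O(t^2)=1+t\,i\,LV+O(t^2).
\]
The direction of $\Phi(t,\xi)$ is $\xi+O(t)$, so \eqref{eq:dH} follows.
\end{proof}

\begin{remark}\label{rem:exist}
For $0\le j\le n-1$ and $\ell\ge1$, there is a deformation preserving $W_j$ with $V=Y_\ell$. Take a smooth, compactly supported vector field $X$ with $X(\xi)=Y_\ell(\xi)\xi$ on $\p B$, and set
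\[
\Phi(t,x)=\rho(t)\big(x+tX(x)\big),\qquad
\rho(t)=\left(\frac{\omega_n}{W_j\big((\mathrm{id}+tX)(B)\big)}\right)^{\frac1{n-j}}.
\]
By homogeneity, $W_j(\Om(t))=\omega_n$. Since $Y_\ell$ has mean zero, \eqref{eq:dW} gives $\rho'(0)=0$, and so $V=Y_\ell$.
\end{remark}

Lemma~\ref{lem:geom} and Remark~\ref{rem:exist} are all that Section~\ref{sec:torsion} needs. They also settle the case of the curvature functional.

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Let $G(t)$ be the value of the functional along a volume-preserving deformation. Then $v$ has mean zero on $\p\Om(t)$, and for $1\le i\le n-1$ Lemma~\ref{lem:geom} gives
\[
n\frac d{dt}W_i(\Om(t))=(n-i)\int_{\p\Om(t)}(H_i-1)\,v\dH=t\,i(n-i)\int_{\p B}V\,LV\dH+O(t^2).
\]
Inserting $s=H_{k-1}$ in $s^{\frac1{k+1}}=\frac{k+s}{k+1}-\frac{k(s-1)^2}{2(k+1)^2}+O(|s-1|^3)$ and using \eqref{eq:dH}, we find
\[
G(t)=\frac{n}{k+1}\Big(kW_1(\Om(t))+W_k(\Om(t))\Big)-t^2\,\frac{k(k-1)^2}{2(k+1)^2}\int_{\p B}(LV)^2\dH+O(t^3).
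\]
Thus $G'(0)=0$. For the deformation of Remark~\ref{rem:exist} with $j=0$,
\[
G''(0)=\frac{k\mu_\ell}{k+1}\left(2n-k-1-\frac{(k-1)^2}{k+1}\,\mu_\ell\right).
\]
This is negative for large $\ell$, because $k\ge2$. For $\ell=2$ we have $0<\mu_2=\frac{n+1}{n-1}<\frac{k+1}{k-1}$, so the last factor exceeds $2(n-k)$ and $G''(0)>0$.
\end{proof}

\section{Shape derivatives of the \texorpdfstring{$k$}{k}-Torsional rigidity}\label{sec:torsion}

Let $u$ solve \eqref{eq:P} on $\Om(t)$, let $u_t$ be its derivative in $t$ at a fixed point $x$, and set
\[
J(t)=\int_{\Om(t)}-u\,dx .
\]
The next lemma is the counterpart of Lemma~\ref{lem:geom} for the torsion.

\begin{lemma}\label{lem:tors}
Along any deformation we have, for every $t$,
\begin{equation}\label{eq:dJ}
J'(t)=\frac1n\int_{\p\Om(t)}H_{k-1}|\nabla u|^{k+1}\,v\dH .
\end{equation}
Moreover, at the point $\Phi(t,\xi)$, with $\xi\in\p B$,
\begin{equation}\label{eq:dgrad}
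|\nabla u|=1-t\,(\Lambda V-V)(\xi)+O(t^2).
\end{equation}
\end{lemma}

\begin{proof}
We differentiate \eqref{eq:P} once in $t$ and use \eqref{eq:div}:
\begin{equation}\label{eq:Pt}
\Div(N\nabla u_t)=0\quad\text{in }\Om(t),\qquad u_t=-|\nabla u|\,v\quad\text{on }\p\Om(t).
\end{equation}
Since $S_k$ is homogeneous of degree $k$, we also have $\Div(N\nabla u)=k\binom nk=n\binom{n-1}{k-1}$. As $u=0$ on $\p\Om(t)$, Green's identity and \eqref{eq:flux} give
\[
n\binom{n-1}{k-1}\int_{\Om(t)}u_t\,dx=\int_{\p\Om(t)}u_t\,N\nabla u\cdot\nu\dH
=-\binom{n-1}{k-1}\int_{\p\Om(t)}H_{k-1}|\nabla u|^{k+1}v\dH .
\]
The boundary condition also gives $J'(t)=-\int_{\Om(t)}u_t\,dx$, and \eqref{eq:dJ} is proved.

At $t=0$ we have $\nabla u(x)=x$ and $D^2u=I$, and \eqref{eq:Pt} says that $u_t$ is the harmonic extension of $-V$. Hence
\[
\frac d{dt}\Big|_{t=0}\big|\nabla u\big(\Phi(t,\xi),t\big)\big|=\xi\cdot\big(\nabla u_t+\p_t\Phi\big)=-\Lambda V+V,
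\]
which is \eqref{eq:dgrad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variation}]
Since $W_j$ is preserved, \eqref{eq:dW} shows that $\int_{\p\Om(t)}H_j\,v\dH=0$ for every $t$. In particular $a_0=0$, and \eqref{eq:dJ} can be written in the form \eqref{eq:key}. By \eqref{eq:dH} and \eqref{eq:dgrad}, at the point $\Phi(t,\xi)$,
\[
H_{k-1}|\nabla u|^{k+1}-H_j=t\Big[(k-1-j)\,LV-(k+1)(\Lambda V-V)\Big]+O(t^2).
\]
The velocity $v$ and the area element differ from their initial values by $O(t)$. So \eqref{eq:key} gives $J'(0)=0$ and, by \eqref{eq:eigen},
\begin{align*}
nJ''(0)&=\int_{\p B}V\Big[(k-1-j)\,LV-(k+1)(\Lambda V-V)\Big]\dH\\
&=\sum_{\ell\ge1}a_\ell^2\,(\ell-1)\left[(k-1-j)\,\frac{\ell+n-1}{n-1}-(k+1)\right]\\
&=\frac1{n-1}\sum_{\ell\ge2}a_\ell^2\,(\ell-1)\Big[(k-1-j)\,\ell-(n-1)(j+2)\Big].
\end{align*}
Since $T_k(\Om(t))=\binom nk^{-1}J(t)^k$ and $J'(0)=0$, the theorem follows with
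\[
C_{n,k}=\frac{k}{n(n-1)}\binom nk^{-1}J(0)^{k-1}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ball is critical by Theorem~\ref{thm:variation}. Along the deformation of Remark~\ref{rem:exist} with $\ell\ge2$, the sets $\Om(t)$ are convex, $W_j$ is preserved, and by \eqref{eq:second} the second derivative of $T_k$ at $t=0$ has the sign of
\[
(k-1-j)\,\ell-(n-1)(j+2).
\]
For $\ell=2$ this number equals $-2(n-k)-(n+1)j$, which is negative because $(k,j)\ne(n,0)$. Since $k-1-j>0$, it is positive for every $\ell>\frac{(n-1)(j+2)}{k-1-j}$.
\end{proof}

\begin{remark}
The coefficient of $a_\ell^2$ in the sum in \eqref{eq:second} is $n(n-1)f_{n,k,j}(\ell)$, where $f_{n,k,j}$ is the polynomial found in \cite[Section 5]{MPS}, so the two computations agree. In the list that closes that section, the signs for $\ell=2$ and for large $\ell$ are interchanged in the saddle cases. This does not affect the statement of their theorem.
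\end{remark}

\end{document}
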